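\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\begin{document}

\title[Gaussian estimates for exclusion]{Gaussian estimates for
symmetric exclusion by comparison with independent particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{primary 60K35; secondary 60J27}

\keywords{Symmetric exclusion process, heat kernel estimates,
correlation inequality, optimal assignment}

\begin{abstract}
We give a short proof of Landim's Gaussian upper bound for $n$
symmetric exclusion particles on $\bb Z^d$. We show that their
transition probability is at most $n^n$ times the probability that
$n$ independent walks realize the most likely matching between the
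initial and the final positions. This reduces the problem to a single
particle. The resulting estimate holds at all times and has no
logarithmic corrections.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

By duality, the correlations of the symmetric exclusion process are
governed by the motion of finitely many particles, and pointwise bounds
on their transition probability are a basic tool in the study of
fluctuations. Landim \cite{l2}, refining \cite{l1}, proved a bound of
Gaussian type and deduced from it a Boltzmann--Gibbs principle out of
equilibrium. The bound has since been used by Erhard and Hairer
\cite{eh} to control cumulants, and by Erhard, Franco and Xu \cite{efx}
to study currents and occupation times. Its proof in \cite{l2} starts
from the logarithmic Sobolev inequality for the exclusion process in a
cube, extends it to labeled particles, and then runs the method of
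Davies \cite{d} with time-dependent exponents and weights.

In this article we obtain the bound, in a stronger form, from the
estimate for one random walk. No logarithmic Sobolev, Nash or spectral
gap inequality is needed, and the proof is self-contained.

Let $p(\cdot)$ be a symmetric probability on $\bb Z^d$ whose support
is finite and generates $\bb Z^d$, and let
$R=\max\{|v| : p(v)>0\}\ge 1$ be its range in the Euclidean norm. Place
$n$ particles on distinct sites. A particle at $x$ attempts a jump to
$y$ at rate $p(y-x)$, and succeeds if $y$ is empty. The set of occupied
sites is a Markov chain on $\mc E_n=\{A\subset\bb Z^d : |A|=n\}$, with
generator
$$
(\mc L_n f)(A)\;=\;\sum_{x\in A}\sum_{y\notin A} p(y-x)
\big[f\big((A\setminus\{x\})\cup\{y\}\big)-f(A)\big]\;.
$$
Let $f_t(A)$ be the probability that the chain started from $A_0$ is at
$A$ at time $t$. As the rates are symmetric, $f_t$ is the solution of
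the forward equation
\begin{equation}
\label{eq:forward}
\partial_t f_t\;=\;\mc L_n f_t\;,\qquad f_0(A)\;=\;\mb 1\{A=A_0\}\;.
\end{equation}

For $\mb x=(x_1,\dots,x_n)$ in $(\bb R^d)^n$ and a permutation $\sigma$
of $\{1,\dots,n\}$, write $\Vert\mb x\Vert^2=\sum_i|x_i|^2$ and
$\mb x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(n)})$. As in \cite{l2},
set
$$
\Phi(u)\;=\;\sup_{w\in\bb R}\big\{uw-w^2\cosh w\big\}\;.
$$
This function is convex and nonnegative, and vanishes only at the
origin.

\begin{theorem}
\label{main}
There is a finite constant $C_1=C_1(d,p)$ with the following property.
Let $n\ge1$, $A_0=\{z_1,\dots,z_n\}\in\mc E_n$, and let $f_t$ solve
\eqref{eq:forward}. For all $t>0$ and all $A=\{x_1,\dots,x_n\}$ in
$\mc E_n$,
\begin{equation}
\label{eq:main}
f_t(A)\;\le\;\frac{(C_1n)^n}{(1+t)^{nd/2}}\,\max_\sigma\,
\exp\Big\{-t\,\Phi\Big(\frac{\Vert\mb x_\sigma-\mb z\Vert}{Rt}\Big)
\Big\}\;.
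\end{equation}
In particular, with $a_0=2R$ and $C_2=\max\{e,(C_1n)^n\}$, for all
$T>C_2$,
\begin{equation}
\label{eq:landim}
f_T(A)\;\le\;\sum_\sigma\frac{C_2}{(1+T)^{nd/2}}\,
\exp\Big\{-\frac{a_0T}{2(\log T)^2}\,
\Phi\Big(\frac{\Vert\mb x_\sigma-\mb z\Vert\log T}{a_0^2T}\Big)
\Big\}\;.
\end{equation}
\end{theorem}

Estimate \eqref{eq:landim}, with $a_0$ independent of $n$, is Theorem
1.1 of \cite{l2}. Since $\Phi(u)$ is of order $u^2$ near the origin,
\eqref{eq:main} gives the Gaussian factor $\exp\{-r^2/(a_1t)\}$, with
$a_1=a_1(p,\gamma)$, whenever $r=\min_\sigma\Vert\mb x_\sigma-\mb
z\Vert$ is at most $\gamma t$. From \eqref{eq:landim} one gets this
factor only for $r\le\gamma t/\log t$.

The starting point of the proof is Liggett's comparison inequality
\cite[Proposition VIII.1.7]{li}. Let $p_t(x)$ be the probability that a
single particle is displaced by $x$ in time $t$. Applied to the
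indicator of $A$, the inequality gives
$$
f_t(A)\;\le\;\prod_{i=1}^n\sum_{j=1}^n p_t(x_j-z_i)\;.
$$
This is a known way to obtain the factor $t^{-nd/2}$: see Ferrari,
Galves and Landim \cite[Section 3]{fgl} for two particles, and Birmpa,
Gon\c calves and Tsagkarogiannis \cite[Lemma B.7]{bgt}. It misses the
decay in $r$, because on the right hand side all particles may head for
the same site $x_j$.

Our observation is that this defect disappears if the sites of $A$ are
given suitable weights, namely the dual variables of the optimal
assignment problem, which go back to Egerv\'ary \cite{e}. Rescaling the
columns of a matrix in a product of row sums is a familiar device in the
theory of permanents, see Linial, Samorodnitsky and Wigderson \cite{lsw}
and Gurvits \cite{g}. Thus the ingredients are classical, but we have
not found their consequence, Proposition \ref{comp} below, in the
literature.

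Theorem \ref{main} is proved in Sections \ref{sec2} and \ref{sec3}.
Section \ref{sec4}, which plays no role in that proof, recovers the
estimate of \cite{l2} for labeled particles as well.

\section{Comparison with independent particles}
\label{sec2}

The following inequality removes the interaction from the problem.

\begin{proposition}
\label{comp}
For all $t>0$ and all $A_0=\{z_1,\dots,z_n\}$, $A=\{x_1,\dots,x_n\}$ in
$\mc E_n$,
$$
f_t(A)\;\le\;n^n\,\max_\sigma\,\prod_{i=1}^n p_t(x_{\sigma(i)}-z_i)\;.
$$
\end{proposition}

We need two lemmas. The first is Liggett's inequality for product
functions. The computation behind it is standard, cf.\ \cite{li},
\cite{fgl}.

\begin{lemma}
\label{lig}
Let $g:\bb Z^d\to[0,\infty)$ be bounded and let
$g_t(x)=\sum_y p_t(y-x)g(y)$. Then
$$
\sum_{B\in\mc E_n}f_t(B)\prod_{x\in B}g(x)\;\le\;
\prod_{z\in A_0}g_t(z)\;.
$$
\end{lemma}

\begin{proof}
For a finite set $B$, put $u_t(B)=\prod_{x\in B}g_t(x)$. By the product
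rule, for $B$ in $\mc E_n$,
$$
\partial_tu_t(B)\;=\;\sum_{x\in B}\sum_{y\in\bb Z^d}p(y-x)\,
[g_t(y)-g_t(x)]\,u_t(B\setminus\{x\})\;.
$$
The terms with $y\notin B$ add up to $\mc L_nu_t(B)$. Among the others,
we pair $(x,y)$ with $(y,x)$ and use the symmetry of $p$ to get
$$
(\partial_t-\mc L_n)u_t(B)\;=\;\sum_{\{x,y\}\subset B}p(y-x)\,
[g_t(y)-g_t(x)]^2\,u_t(B\setminus\{x,y\})\;\ge\;0\;.
$$
The generators are bounded in the supremum norm, so we may differentiate
$s\mapsto e^{(t-s)\mc L_n}u_s$ on $[0,t]$. The derivative is
$e^{(t-s)\mc L_n}(\partial_s-\mc L_n)u_s\ge0$. Hence
$e^{t\mc L_n}u_0\le u_t$, and evaluation at $A_0$ gives the claim.
\end{proof}

The second lemma is Egerv\'ary's theorem in multiplicative form, with
the usual proof by optimal paths. It says that the columns of a matrix
can be rescaled so that a best matching picks a largest entry in every
row.

\begin{lemma}
\label{ege}
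Let $M$ be an $n\times n$ matrix with positive entries such that
$\prod_iM_{i,\sigma(i)}\le\prod_iM_{i,i}$ for every permutation
$\sigma$. Then there are $\lambda_1,\dots,\lambda_n>0$ such that
$M_{i,j}\lambda_j\le M_{i,i}\lambda_i$ for all $i$, $j$.
\end{lemma}

\begin{proof}
Give the step $i\to j$ the weight $M_{i,j}/M_{i,i}$, and give a finite
path in $\{1,\dots,n\}$ the product of the weights of its steps (an
empty product is $1$). The hypothesis, applied to a permutation
consisting of one cycle and of fixed points, shows that every simple
cycle has weight at most $1$. Erasing such a cycle from a path therefore
cannot decrease its weight. As there are finitely many self-avoiding
paths, the paths starting at $i$ have a maximal weight
$\lambda_i\in[1,\infty)$. The step $i\to j$ followed by a best path from
$j$ is one of these paths, so that
$(M_{i,j}/M_{i,i})\lambda_j\le\lambda_i$.
\end{proof}

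\begin{proof}[Proof of Proposition \ref{comp}]
Number the points of $A$ so that the maximum is attained at the
identity. The entries $M_{i,j}=p_t(x_j-z_i)$ are positive by
irreducibility, so Lemma \ref{ege} provides weights $\lambda_j$. Let
$g(x_j)=\lambda_j$, and $g=0$ outside $A$. By Lemma \ref{lig},
$$
f_t(A)\prod_{j=1}^n\lambda_j\;\le\;
\prod_{i=1}^n\sum_{j=1}^nM_{i,j}\lambda_j\;\le\;
\prod_{i=1}^n\big(n\,M_{i,i}\,\lambda_i\big)\;.
$$
Now divide by $\prod_j\lambda_j$.
\end{proof}

The geometry of $\bb Z^d$ was not used: the same proof applies to any
symmetric irreducible transition probability on a finite or countable
set. In that generality the constant $n^n$ is optimal, as one sees by
putting $n$ particles on a set of $n$ sites and letting $t\to\infty$.

\section{Gaussian tail estimates}
\label{sec3}

What is left is a bound for one random walk, which follows from the
classical exponential tilting of the Fourier integral. For $\theta$ in
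$\bb R^d$, let
$$
\Lambda(\theta)\;=\;\sum_v p(v)\,[e^{\theta\cdot v}-1]
\;=\;\sum_v p(v)\,[\cosh(\theta\cdot v)-1]\;.
$$

\begin{lemma}
\label{one}
There is a finite constant $C_1=C_1(d,p)$ such that, for all $t>0$,
$x\in\bb Z^d$ and $\theta\in\bb R^d$,
$$
p_t(x)\;\le\;\frac{C_1}{(1+t)^{d/2}}\,
\exp\{-\theta\cdot x+t\Lambda(\theta)\}\;.
$$
\end{lemma}

\begin{proof}
The law $p_t$ is compound Poisson with bounded jumps. Hence, for $k$ in
$\bb R^d$,
$$
\sum_x p_t(x)\,e^{(\theta+\mathrm ik)\cdot x}\;=\;
\exp\Big\{t\sum_vp(v)\big[e^{(\theta+\mathrm ik)\cdot v}-1\big]\Big\}\;,
$$
and the series converges absolutely. Let
$D(k)=\sum_vp(v)[1-\cos(k\cdot v)]$. By symmetry of $p$, the sum inside
the braces has real part
$$
\Lambda(\theta)-\sum_vp(v)\cosh(\theta\cdot v)\,[1-\cos(k\cdot v)]
\;\le\;\Lambda(\theta)-D(k)\;.
$$
Fourier inversion thus gives
$$
p_t(x)\,e^{\theta\cdot x-t\Lambda(\theta)}\;\le\;
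\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}e^{-tD(k)}\,dk\;.
$$
Since the support of $p$ generates $\bb Z^d$, the only zero of $D$ in
$[-\pi,\pi]^d$ is the origin, and the Hessian of $D$ is positive
definite there. So $D(k)\ge c|k|^2$ on this cube for some $c>0$, and the
right hand side is at most $\min\{1,(4\pi ct)^{-d/2}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\mb y$ in $(\bb R^d)^n$, let
$$
I_t(\mb y)\;=\;\sup_{\theta\in(\bb R^d)^n}
\Big\{\theta\cdot\mb y-t\sum_{i=1}^n\Lambda(\theta_i)\Big\}\;.
$$
Applying Lemma \ref{one} to each factor in Proposition \ref{comp}, we
obtain
$$
f_t(A)\;\le\;\frac{(C_1n)^n}{(1+t)^{nd/2}}\,\max_\sigma\,
\exp\{-I_t(\mb x_\sigma-\mb z)\}\;.
$$
Hence \eqref{eq:main} follows from the inequality
\begin{equation}
\label{eq:rate}
I_t(\mb y)\;\ge\;t\,\Phi\Big(\frac{\Vert\mb y\Vert}{Rt}\Big)\;.
\end{equation}
This is clear for $\mb y=0$. Otherwise, fix $w\in\bb R$ and take
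$\theta=w\mb y/(R\Vert\mb y\Vert)$. If $p(v)>0$, then
$|\theta_i\cdot v|\le R|\theta_i|\le|w|$. As
$\cosh s-1\le s^2\cosh s$, we get
$\sum_i\Lambda(\theta_i)\le R^2\Vert\theta\Vert^2\cosh w=w^2\cosh w$.
Thus $I_t(\mb y)\ge w\Vert\mb y\Vert/R-tw^2\cosh w$, and the supremum
over $w$ gives \eqref{eq:rate}.

To pass to \eqref{eq:landim}, let $b\ge1$. Replacing $w$ by $bw$ in the
definition of $\Phi$ and using $\cosh(bw)\ge\cosh w$ shows that
$\Phi(bu)\le b^2\Phi(u)$, while convexity gives
$\Phi(u/b)\le\Phi(u)/b$. We use the first inequality with $b=\log T$ and
the second with $b=4R$. For $a_0=2R$, $T\ge e$ and $r\ge0$, this yields
\begin{equation}
\label{eq:log}
\frac{a_0T}{2(\log T)^2}\,\Phi\Big(\frac{r\log T}{a_0^2T}\Big)
\;\le\;RT\,\Phi\Big(\frac r{4R^2T}\Big)
\;\le\;\frac T4\,\Phi\Big(\frac r{RT}\Big)\;.
\end{equation}
Since $\Phi\ge0$, \eqref{eq:main} and \eqref{eq:log} imply
\eqref{eq:landim}.
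\end{proof}

\section{Labeled exclusion processes}
\label{sec4}

In \cite{l2}, estimate \eqref{eq:landim} is derived from its analogue
for the stirring process. We show here that one can also go in the
opposite direction.

In the stirring process, $n$ labeled particles occupy distinct sites,
and the contents of each unordered pair of sites $\{x,y\}$ are exchanged
at rate $p(y-x)$. Let $L_n$ be its generator and $q_t(\mb z,\mb x)$ its
transition probability, which is symmetric in $\mb z$ and $\mb x$.

\begin{theorem}
\label{lab}
For all $t>0$ and all configurations $\mb z$, $\mb x$ of $n$ labeled
particles,
$$
q_t(\mb z,\mb x)\;\le\;\frac{(C_1n)^n}{(1+t/2)^{nd/2}}\,
\exp\Big\{-\frac t4\,\Phi\Big(\frac{\Vert\mb x-\mb z\Vert}{Rt}\Big)
\Big\}\;.
$$
\end{theorem}

By \eqref{eq:log}, this contains Theorem 3.1 of \cite{l2}, again with
$a_0=2R$. The proof uses the standard splitting of a heat kernel at time
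$t/2$, together with an exponential moment bound. A generator estimate
similar to the one in the next proof appears in \cite[Section 3]{l2}.

\begin{lemma}
\label{mom}
For all $\theta$ in $(\bb R^d)^n$, all $s\ge0$ and all $\mb z$,
$$
\sum_{\mb y}q_s(\mb z,\mb y)\,e^{\theta\cdot(\mb y-\mb z)}\;\le\;
\exp\Big\{\frac s2\sum_{i=1}^n\Lambda(2\theta_i)\Big\}\;.
$$
\end{lemma}

\begin{proof}
A jump $\mb x\to\mb y$ moves at most two particles. Since
$e^{a+b}\le(e^{2a}+e^{2b})/2$,
$$
e^{\theta\cdot(\mb y-\mb x)}-1\;\le\;\frac12\sum_{i=1}^n
\big[e^{2\theta_i\cdot(y_i-x_i)}-1\big]\;.
$$
In any configuration, each particle is displaced by $v\ne0$ at rate
$p(v)$. Summing over the jumps, we find that
$\psi(\mb x)=e^{\theta\cdot\mb x}$ satisfies $L_n\psi\le\kappa\psi$,
with $\kappa=\frac12\sum_i\Lambda(2\theta_i)$. The total jump rate is at
most $n$, so the matrix $L_n+n\,\mathrm{Id}$ has nonnegative entries and
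$(L_n+n\,\mathrm{Id})^k\psi\le(\kappa+n)^k\psi$ for all $k\ge0$. Summing
the exponential series gives $e^{sL_n}\psi\le e^{s\kappa}\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lab}]
Let $s=t/2$ and $m=(C_1n)^n(1+s)^{-nd/2}$. The set of sites occupied by
the stirring particles evolves with generator $\mc L_n$, so
\eqref{eq:main} gives $q_s\le m$, and hence $q_s^2\le m\,q_s$. By the
semigroup property and symmetry,
$$
q_t(\mb z,\mb x)\,e^{\theta\cdot(\mb x-\mb z)/4}\;=\;
\sum_{\mb y}\big[q_s(\mb z,\mb y)\,e^{\theta\cdot(\mb y-\mb z)/4}\big]
\,\big[q_s(\mb x,\mb y)\,e^{-\theta\cdot(\mb y-\mb x)/4}\big]\;.
$$
By the Cauchy--Schwarz inequality, the bound $q_s^2\le m\,q_s$ and Lemma
\ref{mom} applied to $\pm\theta/2$, the right hand side is at most
$m\exp\{(t/4)\sum_i\Lambda(\theta_i)\}$. Optimizing over $\theta$, we get
$q_t(\mb z,\mb x)\le m\exp\{-I_t(\mb x-\mb z)/4\}$, and
\eqref{eq:rate} completes the proof.
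\end{proof}

\end{document}
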